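# Energy dependence of forward-backward multiplicity and momentum correlations in $pp$ collisions with arbitrary local saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In EPOS3 simulations of $pp$ collisions, the $\delta\eta$-weighted forward-backward (FB) correlation strength was reported to level off above $\sqrt s\simeq7$ TeV, and gluon saturation was suggested as the cause. We determine this energy dependence analytically in the multi-Pomeron model with Gaussian profiles, leaving the local saturation law arbitrary. A sharp bound, valid at every energy, excludes a plateau below $b_{corr}=1$ unless the strongly intensive variable $\Sigma$ grows at least in proportion to the mean yield. From 7 TeV upward, the scaled variance generated by the Pomeron number rises with the mean yield at a slope above $1/7$, and this bound tends to the optimal value $1/3$. We also derive the leading high-energy laws for multiplicity and summed transverse momentum. If $k$ overlapping sources give a multiplicity $\propto k^\kappa$, then $1-b_{corr}$ falls as $s^{-\kappa\Delta}(\ln s)^{2\kappa-1}$ for the core, as $1/\ln^2s$ for a completely saturated core, and as $1/\ln\ln s$ for the corona. Saturation thus delays the approach of $b_{corr}$ to its limit. Independently of the model, published ALICE moments allow a plateau between 7 and 13 TeV in the widest windows only if $\Sigma$ rises by about 24%.

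## I. Introduction

Correlations between particles in separated pseudorapidity windows probe the early stage of a hadronic collision. Their long-range component (LRC) reflects event-by-event changes in the number and strength of the sources [1]. Their short-range component (SRC) comes from the decay of individual sources. ATLAS [2] and ALICE [3] found that the FB correlation strength in $pp$ collisions rises considerably between 0.9 and 7 TeV.

For independent sources this rise is well understood. Vechernin [4] expressed $b_{corr}$ through the variance of the source number. Vechernin and Lakomov [5] obtained that variance from the impact-parameter distribution of cut Pomerons.

For interacting sources the predictions differ. String fusion reduces the yield of overlapping strings [6], and several percolation studies expect $b_{corr}$ to decrease at high density or energy [7,8]. Color Glass Condensate estimates [9] and a later percolation analysis [10] expect an increase. Monte Carlo studies with string fusion [11] and, recently, with AMPT up to 13.6 TeV [12] find growth over the simulated range. Each of these works adopts a particular law of interaction between the sources.

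Mondal *et al.* [13] studied a $\delta\eta$-weighted average of $b_{corr}$ with the EPOS3 generator [14]. They found a tendency to saturate beyond about 7 TeV, present for the core and absent for the corona. They suggested that gluon saturation produces it by limiting the fluctuations of the sources.

Here we ask whether any local saturation law can produce such a plateau in minimum-bias events. Within the multi-Pomeron model, and as long as $\Sigma$ stays bounded, we show that none can. We then replace the reported tendency by explicit bounds and asymptotic laws. All results are analytic, and no events have been generated.

Section II defines the correlation coefficients and Sec. III the model. Section IV specifies the events and windows. The results and their derivations are in Sec. V, and the conclusions in Sec. VI.

## II. Forward-Backward Multiplicity and Momentum Correlation Coefficients

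Let $O_f$ and $O_b$ be the charged multiplicities, or the summed transverse momenta, in two symmetric windows of width $\delta\eta$. The correlation strength and its weighted average over a fixed set of window pairs [13] are

$$
b\equiv b_{corr}=\frac{\mathrm{Cov}(O_f,O_b)}{\mathrm{Var}\,O_f},\qquad
\langle b\rangle_{\delta\eta}=\frac{\sum_i b_i\,\delta\eta_i}{\sum_i\delta\eta_i}. \tag{1}
$$

We also use

$$
\Sigma=\frac{\langle(O_f-O_b)^2\rangle}{2\langle O_f\rangle}. \tag{2}
$$

For multiplicities this is the strongly intensive variable of Refs. [15,16]. It equals 1 for Poisson emission.

## III. Multi-Pomeron Model with Core and Corona

### A. Number of sources

At a given impact parameter, the number $n$ of cut Pomerons is Poisson distributed. Its mean $\nu$ is a Gaussian function of the impact parameter, with central value

$$
z=\frac{2C_0\gamma_0\,s^{\Delta}}{\lambda},\qquad \lambda=R_0^2+\alpha'\ln s, \tag{3}
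$$

where $s$ is in GeV$^2$. The parameters used in Ref. [5] are $\Delta=0.139$, $C_0=1.5$ and $(\alpha',\gamma_0,R_0^2)=(0.21,\,1.77,\,3.18)$ GeV$^{-2}$. They give $z=9.02$ at 7 TeV.

Integration over the impact parameter amounts to $\int_0^z d\nu/\nu$. It gives the standard distribution [5,17]

$$
P_n=\frac{T_n}{nZ},\qquad T_n=\Pr(N\ge n),\qquad n\ge1. \tag{4}
$$

Here $N$ is a Poisson variable of mean $z$. We write $\mathbb E$ for averages over $N$ and other auxiliary variables, and $\langle\cdots\rangle$ for event averages. With $H_n=\sum_{k=1}^n1/k$ and Euler's constant $\gamma_E$,

$$
Z=\mathbb EH_N=\ln z+\gamma_E+\int_z^\infty e^{-\nu}\frac{d\nu}{\nu},\qquad p\equiv T_1=1-e^{-z}. \tag{5}
$$

For any sequence $u_n$, Eq. (4) implies

$$
Z\langle u\rangle=\mathbb E\sum_{n=1}^Nu_n/n. \tag{6}
$$

### B. Local saturation

Each cut Pomeron fills a random transverse spot of area $a$. The spots are independent and identically distributed. A spot covers the point $\mathbf x$ with the Gaussian probability

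$$
\phi(\mathbf x)=A^{-1}e^{-\pi\mathbf x^2/(Aa)},\qquad A\ge1. \tag{7}
$$

The spot shapes are otherwise arbitrary. The overlap area $Aa$ is proportional to $\lambda$.

Let $K(\mathbf x)$ be the number of spots covering $\mathbf x$. Following the overlap picture of Ref. [6], the yield per unit pseudorapidity is

$$
W=\int f\big(K(\mathbf x)\big)\,\frac{d^2x}{a},\qquad f(0)=0,\quad \mu\equiv f(1). \tag{8}
$$

We leave the response $f\ge0$ unspecified, apart from polynomial growth. Independent sources have $f=\mu k$, string fusion has $f=\mu\sqrt k$, and complete saturation has $f=\mu$ for all $k\ge1$. We call $f$ *saturating* if $\mu>0$, $f(k)$ is nondecreasing and $f(k)/k$ is nonincreasing.

As in the core-corona approach [18], the core is the region with $K\ge k_c$, for some threshold $k_c\ge2$, and the corona is the rest. Core-only and corona-only observables follow by setting the response to zero below or above the threshold.

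Let $w_n$ be the mean of $W$ at fixed $n$, and define

$$
d_n=w_n-w_{n-1},\qquad h_n=nd_n .
$$

At fixed $n$, $K(\mathbf x)$ is binomial, and $d^2x/a=A\,d\phi/\phi$. Therefore

$$
w_n=A\sum_{k\ge1} f(k)\int_0^{1/A}\binom nk\phi^{k-1}(1-\phi)^{n-k}d\phi
=A\sum_{k\ge1}\frac{f(k)}{k}\Pr(B_n\ge k), \tag{9}
$$

where $B_n$ is binomial with parameters $n$ and $1/A$. Taking the difference in $n$, and the derivative in $A$, gives

$$
h_n=A\,\mathbb Ef(B_n),\qquad
d_n=\mathbb E\frac{f(B_{n-1}+1)}{B_{n-1}+1},\qquad
\frac{\partial w_n}{\partial\ln A}=w_n-h_n. \tag{10}
$$

Two properties follow, because $B_n$ increases stochastically with $n$.

* **(P1)** If $f$ is nondecreasing, then $h_n$ is nondecreasing. In particular $d_n\ge\mu/n$ and $w_n\ge\mu H_n$.
* **(P2)** If $f$ is saturating, then $d_n$ is also nonincreasing. Hence $w_n/n$ is nonincreasing and $d_{n+1}\le d_n\le w_n/n$.

Property (P1) says that the extra yield of the $n$th Pomeron cannot fall faster than $1/n$. However strongly the centre saturates, the rim of the overlap region remains dilute.

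## IV. Events & FB Window Selection

We consider minimum-bias non-diffractive events, $n\ge1$, and windows in the central plateau. For a given configuration of spots, the emission is symmetric between the two windows, with

$$
\overline{O_f}=\delta\eta\,W,\qquad
\tfrac12\overline{(O_f-O_b)^2}=\delta\eta\,G,\qquad
\overline{O_fO_b}-\overline{O_f}\;\overline{O_b}=\delta\eta\,C. \tag{11}
$$

The quantities $G$ and $C$ have the form (8), with $f$ replaced by functions $g$ and $c$ that describe emission noise and the SRC. These functions may depend on $\delta\eta$ and $\eta_{gap}$. We assume $0\le c(k)\le\text{const}\times g(k)$.

Put $m=\langle W\rangle$, so that $\langle O_f\rangle=m\,\delta\eta$ and $\Sigma=\langle G\rangle/m$. The law of total covariance gives

$$
\frac{b}{1-b}=\frac{\langle C\rangle+\delta\eta\,\mathrm{Var}\,W}{\langle G\rangle}. \tag{12}
$$

This is the usual separation into SRC and LRC [1,4]. The task is to control $\mathrm{Var}\,W$ without knowing $f$.

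## V. Results & Discussions

We repeatedly use Chebyshev's association inequality: two nondecreasing functions of one random variable have nonnegative covariance.

### A. Dependence on the mean yield

**Result 1.** *For every $z>0$, every $A\ge1$ and every nondecreasing $f$,*

$$
\mathrm{Var}\,W\ge\mathrm{Var}\,w_n\ge\frac{(m-\mu)^2}{3},\qquad
\frac{b}{1-b}\ge\frac{\langle O_f\rangle}{3\Sigma}\Big(1-\frac{\mu}{m}\Big)^2 . \tag{13}
$$

*The constant $1/3$ is optimal. For the core alone, $\mu=0$.*

*Derivation.* The first inequality is the law of total variance. For the second, put $X_n=w_n-\mu$. We must show $3\langle X^2\rangle\ge4\langle X\rangle^2$.

Let $L_n=H_n-1$. Then $X_n=\sum_{k=2}^nh_k/k=\xi_nL_n$, where $\xi_n$ is a weighted mean of $h_2,\dots,h_n$. By (P1), $\xi_n$ is nondecreasing. Let $\langle\cdots\rangle_*$ be the average with weights proportional to $P_nL_n$. If $\langle X\rangle>0$, Chebyshev's inequality gives

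$$
\frac{\langle X^2\rangle}{\langle X\rangle^2}
=\frac{\langle\xi^2L\rangle_*}{\langle L\rangle\langle\xi\rangle_*^2}
\ge\frac{\langle\xi^2\rangle_*\langle L\rangle_*}{\langle L\rangle\langle\xi\rangle_*^2}
\ge\frac{\langle L^2\rangle}{\langle L\rangle^2}. \tag{14}
$$

It therefore suffices to treat $L_n$.

For fixed $N\ge1$, set $\sigma_j=\sum_{n\le N}L_n^j/n$, $y=L_N$ and $v=\sum_{n=2}^Nn^{-2}$. Note that $v\le y/2$. Telescoping $L_n^2$ and $L_n^3$ gives

$$
\sigma_0=1+y,\qquad 2\sigma_1=y^2+v,\qquad
3\sigma_2=y^3+\sum_{n=2}^N\frac{3L_n-1/n}{n^2}\ge y^3+v .
$$

Hence

$$
3\sigma_0\sigma_2-4\sigma_1^2\ge y^2(y-2v)+v(1+y-v)\ge0. \tag{15}
$$

The Cauchy–Schwarz inequality now yields $4(\mathbb E\sigma_1)^2\le3\,\mathbb E\sigma_0\,\mathbb E\sigma_2$. By Eq. (6), this is $4\langle L\rangle^2\le3\langle L^2\rangle$.

The bound on $b$ follows from Eq. (12). Optimality is shown in Sec. V C. ∎

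Equation (13) holds at each energy separately, so $f$ and $A$ may depend on energy in any way. The derivation also never uses the Poisson law of $N$. It applies to every distribution with $nP_n$ nonincreasing, including Eq. (4) multiplied by any factor that decreases with $n$.

Suppose that $b\le b_0<1$ while $m/\mu\to\infty$. Then Eq. (13) requires asymptotically $\Sigma\ge(1-b_0)\langle O_f\rangle/(3b_0)$. A plateau thus needs fluctuations of $O_f-O_b$ comparable to the yield itself. Damping the fluctuations of the sources is not enough.

### B. Dependence on collision energy ($\sqrt s$)

A lower bound still permits a long flat stretch in energy. We therefore study the rate of change of

$$
\omega=\mathrm{Var}(w_n)/m .
$$

This is the scaled variance caused by the fluctuating number of sources, after saturation has acted. It is the contribution whose saturation was suggested in Ref. [13].

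**Result 2.** *Let $f$ be saturating and independent of energy. Let $z$ increase with energy, with $\beta\equiv d\ln A/d\ln z\in[0,1]$. For $z\ge9$, $m$ increases strictly and*

$$
\frac{d\omega}{dm}\ge\theta(z)\equiv\min(\theta_1,\theta_2), \tag{16}
$$

$$
\theta_1=\frac{4p}{3}\Big(1-\frac1{3z}-\frac{9}{4Z^3}\Big)-1,\qquad
\theta_2=\frac13-\frac{1}{3Z(Z-1)} .
$$

*The function $\theta$ increases from $\theta(9)=0.143\ldots>1/7$ to $1/3$. The limit $1/3$ is optimal.*

With the parameters of Sec. III A and fixed $a$, we have $\beta\le0.29$ and $z>9$ for all $\sqrt s\ge7$ TeV.

*Derivation.* Choose units in which $\mu=1$. Define

$$
S_j(N)=\sum_{n\le N}w_n^j/n,\qquad I_j=\mathbb ES_j(N),\qquad R=I_2/I_1 .
$$

Then $m=I_1/Z$ and $\omega=R-m$. A prime denotes $\partial/\partial\ln z$, and a dot denotes $\partial/\partial\ln z+\partial/\partial\ln A$. The total derivative with respect to $\ln z$ is $1-\beta$ times the first plus $\beta$ times the second. It is enough to treat these two directions separately.

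**(i) Growth at fixed area.** Put $Y=\mathbb Ew_N$ and $M=\mathbb Ew_N^2$. Since $(T_n/n)'=\Pr(N=n)$, we have $Z'=p$, $I_1'=Y$ and $I_2'=M$. Thus

$$
m'=\frac{Y-mp}{Z},\qquad \frac{R'}{m'}=\frac{M-YR}{m(Y-mp)}. \tag{17}
$$

The ratio $Y/p$ is the mean of $w_N$ given $N\ge1$, and it increases strictly with $z$. Since $m$ is an average of its values at smaller Poisson means, $m'>0$.

To bound $R$, let $D_N=3S_2(N)-2w_NS_1(N)$. Then $D_1=1$ and

$$
N(D_N-D_{N-1})=w_N^2-2h_NS_1(N-1).
$$

Telescoping and (P1) give, respectively,

$$
w_N^2=1+\sum_{n=1}^{N-1}d_{n+1}(2w_n+d_{n+1}),\qquad
h_NS_1(N-1)\ge\sum_{n=1}^{N-1}w_nd_{n+1}\Big(1+\frac1n\Big).
$$

Therefore

$$
N(D_N-D_{N-1})\le1-\sum_{n=1}^{N-1}d_{n+1}\Big(\frac{2w_n}{n}-d_{n+1}\Big). \tag{18}
$$

By (P2), each summand is at least $d_{n+1}w_n/n\ge0$. The first equals $d_2(2-d_2)\ge3/4$, since $1/2\le d_2\le1$. The second is at least $d_3w_2/2\ge1/4$. So $D_2\le9/8$, and $D_N$ does not increase afterwards. Hence $D_N\le9/8$ for all $N$.

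Next put $\varepsilon=\mathbb Ed_{N+1}$, and use the Poisson identity $\mathbb E[Nu_N]=z\,\mathbb Eu_{N+1}$. By (P2), $S_1(N)/N$ is nonincreasing. Chebyshev's inequality then gives

$$
\mathbb E[w_NS_1(N)]=z\,\mathbb E\Big[w_{N+1}\frac{S_1(N+1)}{N+1}\Big]\le(Y+\varepsilon)I_1 .
$$

Combined with $D_N\le9/8$, this yields

$$
3R\le2(Y+\varepsilon)+\frac{9}{8I_1}. \tag{19}
$$

The same Poisson identity gives $\mathrm{Cov}(w_N,N)=z\varepsilon$. By Cauchy–Schwarz, $M\ge Y^2+z\varepsilon^2$. Property (P1) gives $Y\ge Z$ and $I_1\ge\mathbb EH_N^2/2\ge Z^2/2$. Minimizing over $\varepsilon$, we find

$$
3(M-YR)\ge Y^2+3z\varepsilon^2-2Y\varepsilon-\frac{9Y}{8I_1}
\ge Y^2\Big(1-\frac1{3z}-\frac9{4Z^3}\Big). \tag{20}
$$

The right side is positive for $z\ge9$. Since $m(Y-mp)\le Y^2/(4p)$, Eq. (17) gives $\omega'/m'\ge\theta_1$.

**(ii) Growth at fixed central density.** Summation by parts gives $Y=Z\langle h\rangle$ and $M=Z\langle h(2w-d)\rangle$. With the last relation in Eq. (10), this leads to $\dot I_1=I_1$ and $\dot I_2=2I_2-Z\langle hd\rangle$. Using $h_n\le w_n$,

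$$
\dot m=m(1-P_1)>0,\qquad
m\dot R=\langle w^2-hd\rangle\ge\langle w(w-d)\rangle . \tag{21}
$$

Spread the probability $P_n$ uniformly over the interval $(w_{n-1},w_n)$. The resulting variable $\tilde w$ has density $T_n/(Zh_n)$, which is nonincreasing by (P1). Such a density is a mixture of uniform densities starting at zero. It therefore obeys the classical inequality $3\langle\tilde w^2\rangle\ge4\langle\tilde w\rangle^2$. Written out, this is

$$
3\langle w(w-d)\rangle\ge4m\,(m-\langle d\rangle)-\mathrm{Var}\,d . \tag{22}
$$

We claim that $\langle d\rangle\le mP_1$ for $z\ge9$. The claim is linear in $w$. By (P2), it suffices to check it for $w_n=\min(n,\ell)$, since $w$ is a nonnegative combination of these sequences and their limit $w_n=n$.

For $\ell=1$ there is equality. For $\ell\ge2$, put $j=\min(N,\ell)$ and $u=\mathbb EH_j=Z\langle d\rangle$. Then $Zm=\mathbb Ej+\ell(Z-u)$, and

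$$
Z^2(mP_1-\langle d\rangle)=p\,\mathbb Ej-u^2+(p\ell-u)(Z-u).
$$

Here $u^2\le p\,\mathbb EH_j^2$, $Z\ge u$, and $p\ell-u\ge p(\ell-H_\ell)\ge p/2$. Hence

$$
Z^2(mP_1-\langle d\rangle)\ge p\Big[\frac Z2+\mathbb E\Big(j-H_j^2-\frac{H_j}2\Big)\Big]. \tag{23}
$$

The sequence $j-H_j^2-H_j/2$ has increments $1-(H_j+H_{j-1}+\tfrac12)/j$. They are negative for $j\le4$ and positive for $j\ge5$, so the minimum is $-199/144$, at $j=4$. By Eq. (5), $Z\ge\ln9+\gamma_E>2.774>199/72$. This proves the claim.

Finally, $\mathrm{Var}\,d\le1/4$ because $0\le d_n\le1$. Also $m\ge Z/2$ and $P_1\le1/Z$. Equations (21) and (22) now give

$$
\frac{\dot\omega}{\dot m}\ge\frac13-\frac1{12m^2(1-P_1)}\ge\theta_2 .
$$

Adding the two directions proves Eq. (16). Optimality is shown in Sec. V C. ∎

To translate Result 2 into a statement on $b$, let the emission noise and the SRC scale with the yield: $g=\Sigma f$ and $c=\chi f$, with constants $\Sigma$ and $\chi$. Equation (12) becomes

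$$
\frac b{1-b}=\frac{\chi+\delta\eta\,(\omega+\omega_{\rm pos})}{\Sigma},\qquad
\omega_{\rm pos}=\frac{\langle\mathrm{Var}(W|n)\rangle}{m}. \tag{24}
$$

When saturation is described by a reduction factor that depends on $n$, the yield is $w_n$ and $\omega_{\rm pos}$ is absent. Then

$$
\frac{db}{d\langle O_f\rangle}\ge\frac{\theta(z)\,(1-b)^2}{\Sigma}>0 \tag{25}
$$

for every window pair, and $\langle b\rangle_{\delta\eta}$ increases strictly with energy.

Keeping the fluctuations of the spot positions adds only a bounded term. Removing one spot lowers $W$ by an amount between $0$ and $\mu$, with mean $d_n$. The Efron–Stein inequality [19] bounds the variance by the sum of the mean squares of these changes. So $\mathrm{Var}(W|n)\le\mu h_n\le\mu w_n$, and $0\le\omega_{\rm pos}\le\mu$. Between any two energies above 7 TeV, the full model therefore obeys

$$
\frac{b_2}{1-b_2}-\frac{b_1}{1-b_1}\ge\frac{\delta\eta}{\Sigma}\big[\theta(z_1)(m_2-m_1)-\mu\big]. \tag{26}
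$$

### C. Dependence on the core and corona at very high energy

Let $s\to\infty$ with $\Delta,\alpha'>0$, and with $a$, $f$, $g$ and $c$ fixed. Then $A\propto\ln s$ to leading order. The central density is $\rho=z/A\propto s^\Delta/\lambda^2$, and $Z\simeq\ln\rho\simeq\Delta\ln s$. The sign $\simeq$ means that the ratio tends to 1.

**Result 3.**

*(a) For the core, or for all particles, let $f$ be nondecreasing. Suppose $f\simeq f_\infty k^\kappa$ and $g\simeq g_\infty k^{\kappa'}$ at large $k$, with positive coefficients and $0<\kappa'\le2\kappa$. Then*

$$
1-b\simeq\frac{g_\infty}{\delta\eta\,f_\infty^2}\;\frac{2\kappa^3}{\kappa'^2}\;\frac{1}{A\,\rho^{2\kappa-\kappa'}} . \tag{27}
$$

*(b) For complete saturation, $\kappa=\kappa'=0$,*

$$
1-b\simeq\frac{g_\infty}{\delta\eta\,f_\infty^2}\;\frac{6}{A\ln\rho}. \tag{28}
$$

*(c) For the corona, with $f_*=\sum_{1\le k<k_c}f(k)/k>0$ and $g_*>0$ defined likewise,*

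$$
1-b\simeq\frac{g_*}{\delta\eta\,f_*^2}\;\frac{\ln\rho}{A\ln A}. \tag{29}
$$

*The same formulas give $1-\langle b\rangle_{\delta\eta}$ if $g/\delta\eta$ is replaced by $\sum_ig^{(i)}/\sum_i\delta\eta_i$.*

*Derivation.* We work at fixed $\nu=Ar$ and count collisions with $n=0$ as having $W=0$. The spots then form a Poisson process. Let $K_t$ be a Poisson variable of mean $t$. The mean of $W$ is $A\Psi_f(r)$, where

$$
\Psi_f(r)=\int_0^r\mathbb Ef(K_t)\frac{dt}t=\sum_{k\ge1}\frac{f(k)}k\Pr(K_r\ge k).
$$

If $V(r)$ is the variance of $W$ at fixed $\nu$, then

$$
Zm=A\int_0^\rho\Psi_f\frac{dr}r,\qquad
Z\langle G\rangle=A\int_0^\rho\Psi_g\frac{dr}r,\qquad
Z\langle W^2\rangle=\int_0^\rho\big(A^2\Psi_f^2+V\big)\frac{dr}r. \tag{30}
$$

The Poincaré inequality for Poisson processes [20] states that $V$ is at most $\nu$ times the mean square change of $W$ when one independent spot is added. Applying Cauchy–Schwarz over the area of that spot gives

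$$
V(r)\le A\int_0^r\mathbb E\big[f(K_t+1)-f(K_t)\big]^2dt
=A\,\mathbb E\sum_{k=1}^{K_r}\big[f(k)-f(k-1)\big]^2 . \tag{31}
$$

For nondecreasing $f$, this is at most $A\,\mathbb Ef(K_r)^2$. All integrals in Eq. (30) converge at $r=0$.

(a) Here $\Psi_f\simeq f_\infty r^\kappa/\kappa$ at large $r$. The term $V$ contributes $O(A\rho^{2\kappa})$ to Eq. (30), which is negligible as $A\to\infty$. Thus

$$
Zm\simeq\frac{Af_\infty\rho^\kappa}{\kappa^2},\qquad
Z\langle G\rangle\simeq\frac{Ag_\infty\rho^{\kappa'}}{\kappa'^2},\qquad
Z\langle W^2\rangle\simeq\frac{A^2f_\infty^2\rho^{2\kappa}}{2\kappa^3}.
$$

Since $m^2/\langle W^2\rangle=O(1/Z)$, we have $\mathrm{Var}\,W\simeq\langle W^2\rangle$. The ratio $\langle C\rangle/\langle G\rangle$ is bounded, so Eq. (12) gives Eq. (27).

(b) Now $\Psi_f\simeq f_\infty\ln r$, and $V$ contributes $O(A\ln\rho)$. Hence

$$
m\simeq\tfrac12Af_\infty\ln\rho,\qquad
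\langle G\rangle\simeq\tfrac12Ag_\infty\ln\rho,\qquad
\langle W^2\rangle\simeq\tfrac13(Af_\infty\ln\rho)^2 .
$$

This gives Eq. (28). It also gives $\mathrm{Var}\,W\simeq m^2/3$, and with Eq. (13), $\omega\simeq m/3$. So $1/3$ is optimal in Results 1 and 2.

(c) For the corona, $\Psi_f=O(r)$ at small $r$, and $f_*-\Psi_f$ decays exponentially at large $r$. Equation (31) gives $V\le\text{const}\times A\min(1,r)$. We expand about $Af_*$, using $Z=\int_0^\rho(1-e^{-Ar})\,dr/r$:

$$
Z(Af_*-m)=A\int_0^\rho\big[f_*-\Psi_f-f_*e^{-Ar}\big]\frac{dr}r,
$$

$$
Z\langle(W-Af_*)^2\rangle=A^2\int_0^\rho\big[(f_*-\Psi_f)^2-f_*^2e^{-Ar}\big]\frac{dr}r+O(A\ln\rho).
$$

Both integrals would be bounded if $e^{-Ar}$ were replaced by $e^{-r}$. The difference is fixed by $\int_0^\rho(e^{-r}-e^{-Ar})\,dr/r=\ln A+o(1)$. The two integrals are therefore $f_*\ln A+O(1)$ and $f_*^2\ln A+O(1)$. Since $A/Z$ tends to a positive constant,

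$$
\mathrm{Var}\,W=\frac{A^2f_*^2}{Z}\big[\ln A+O(1)\big],\qquad\langle G\rangle\simeq Ag_* .
$$

Equation (12) gives Eq. (29). The statement on $\langle b\rangle_{\delta\eta}$ follows from Eq. (1). ∎

For multiplicities with $\kappa'=\kappa$, the laws are collected in Table I.

**Table I.** Leading high-energy behaviour.

| Component | $1-\langle b\rangle_{\delta\eta}$ is proportional to |
|---|---|
| Core, no saturation ($\kappa=1$) | $s^{-\Delta}\ln s$ |
| Core, string fusion ($\kappa=1/2$) | $s^{-\Delta/2}$ |
| Core, complete saturation ($\kappa=0$) | $1/\ln^2s$ |
| Corona | $1/\ln\ln s$ |

For summed $p_T$, suppose that the local momentum scale grows as $k^\tau$, with $\tau\ge0$. The exponents of $f$ and $g$ become $\kappa+\tau$ and $\kappa+2\tau$, and $\tau$ cancels from the power of $\rho$ in Eq. (27). For $\kappa>0$, the momentum and multiplicity correlations thus follow the same energy law, with different coefficients.

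The core approaches its limit faster than the corona even when there is no saturation at all. The reason is geometric. The core yield varies strongly with the impact parameter. The corona is a rim whose yield stays near $Af_*$ in all but peripheral collisions. A core that levels off before the corona is therefore not evidence for gluon saturation.

These laws are asymptotic. Equation (29) in particular is not a numerical approximation at LHC energies.

### D. Comparison with ALICE data

A plateau can also be tested without the model. For adjacent symmetric windows, $N_{ch}=N_f+N_b$ and $\mathrm{Var}(N_f\pm N_b)=2(1\pm b)\,\mathrm{Var}\,N_f$. This gives the familiar identity

$$
\frac{1+b}{1-b}=\frac{\omega_{ch}}{\Sigma},\qquad
\omega_{ch}=\frac{\mathrm{Var}\,N_{ch}}{\langle N_{ch}\rangle}. \tag{32}
$$

ALICE has published the mean and standard deviation of $N_{ch}$ for $|\eta|<0.8$, $0.15<p_T<10$ GeV/$c$ and $N_{ch}>0$ [21]. This acceptance corresponds to $\delta\eta=0.8$ and $\eta_{gap}=0$.

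**Table II.** Moments from Ref. [21] and the scaled variance computed from them.

| $\sqrt s$ (TeV) | $\langle N_{ch}\rangle$ | $\sigma(N_{ch})$ | $\omega_{ch}$ |
|---|---|---|---|
| 2.76 | $7.18\pm0.24$ | $6.05\pm0.17$ | 5.10 |
| 5.02 | $8.21\pm0.10$ | $7.20\pm0.08$ | 6.31 |
| 7 | $8.86\pm0.12$ | $7.88\pm0.11$ | 7.01 |
| 13 | $10.31\pm0.09$ | $9.48\pm0.07$ | 8.72 |

Between 7 and 13 TeV, $\omega_{ch}$ rises by 24%. The rise is still above 16% if all four inputs are shifted by their uncertainties in the unfavourable direction. By Eq. (32), $b$ can stay constant only if $\Sigma$ rises by the same factor.

For comparison, consider the fit of Ref. [4] to ALICE data in $0.3<p_T<1.5$ GeV/$c$. In the notation of that work, $\Sigma=1+\mu_0\delta\eta\,(J_{FF}-J_{FB})$. Its fitted parameters give $\Sigma\approx1.14$ at 0.9 TeV and $\Sigma\approx1.19$ at 7 TeV for these windows. That is a rise of 5% over an interval of $\ln s$ more than three times as long.

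The $p_T$ ranges differ, so this comparison disfavours a plateau without excluding it. If $\Sigma$ lies between 1 and 1.5 at 7 TeV and grows by 0–5%, the central values in Table II imply that $b$ rises by 0.035–0.06 up to 13 TeV. A measurement of $\Sigma$ in the acceptance of Table II would decide the question.

## VI. Summary and Conclusions

We have derived the energy dependence of FB multiplicity and momentum correlations in the multi-Pomeron model with an arbitrary local saturation law. The findings are as follows.

* For every nondecreasing response, the variance of the yield is at least $(m-\mu)^2/3$, and the constant is optimal. A plateau of $b_{corr}$ below 1 requires $\Sigma$ to grow at least in proportion to the yield.
* For every saturating response, the scaled variance due to the source number keeps rising above 7 TeV. Its slope with respect to the mean yield exceeds $1/7$, and the bound tends to the optimal $1/3$.
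* The $\delta\eta$-weighted correlation strength tends to 1 according to Eqs. (27)–(29). Stronger saturation makes the approach slower, and the corona is the slowest component.
* Measured multiplicity moments disfavour a plateau between 7 and 13 TeV.

The first three findings assume Gaussian profiles and sources that span both windows. The second does not cover the core alone, which is covered by the first and third. None of them is a statement about the EPOS3 code, which also contains energy sharing between Pomerons, strings of finite rapidity length and hydrodynamic flow. They do show that local saturation of the yield cannot by itself account for the plateau suggested in Ref. [13]. If that flattening persists with higher statistics, reporting $\omega_{ch}$ and $\Sigma$ separately would identify its origin.
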